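\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Real}{\mathbb R}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Li}{Li}

\title[A short proof of the moment identities]{A short proof of the moment identities for the boundary hitting function on a hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridgeman and Tan expressed the moments of the boundary hitting function of a compact hyperbolic manifold with totally geodesic boundary as sums over the orthospectrum. The lowest two moments give the identities of Basmajian and Bridgeman--Kahn. We give a short and elementary proof of their theorem, including the finiteness of all moments, which uses no results from the theory of Kleinian groups. We also obtain their trilogarithm formula for the average hitting time on a surface from a single one-dimensional integral.
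\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact hyperbolic $n$-manifold whose boundary is non-empty and totally geodesic. A geodesic arc that meets $\partial X$ at right angles at both ends is an {\em orthogeodesic}. The lengths of the unoriented orthogeodesics, listed with multiplicity, form the {\em orthospectrum} $L_X$.

In \cite{Bas93}, Basmajian proved that
\begin{equation}\label{basmajian}
\Vol(\partial X)=2\sum_{l\in L_X}V_{n-1}\left(\log\coth\frac l2\right),
\end{equation}
with $V_{n-1}(r)$ the volume of a ball of radius $r$ in $\Hyp^{n-1}$. Each term is the volume of the orthogonal projection of one boundary plane of the universal cover to another. Bridgeman \cite{B11}, for surfaces, and Bridgeman and Kahn \cite{BK10}, in general, proved that
\begin{equation}\label{bk}
\Vol(T_1(X))=\sum_{l\in L_X}H_n(l).
\end{equation}
Here $H_n(l)$ is the volume of the set of unit vectors tangent, in either direction, to segments that join two given planes at distance $l$. Calegari \cite{Cal10} derived both kinds of identity from one geometric picture.

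In \cite{BT}, Bridgeman and Tan showed that \eqref{basmajian} and \eqref{bk} compute the zeroth and first moments of the length of a geodesic in $X$, and that the next moment gives the average time needed to reach the boundary. See \cite{BT16} for a survey and \cite{V} for the moments associated with the normal flow from $\partial X$. The purpose of this note is to simplify their proof. We keep their decomposition of the space of geodesics and replace the three substantial steps.

First, \cite{BT} quotes the theorem that the limit set has measure zero (see \cite{Ahl}). We read this off from the finiteness of the first moment. Second, the higher moments are bounded in \cite{BT} by Sullivan's orbit count \cite{Sul79}, together with the fact that the limit set has dimension less than $n-1$. We use only that the volume of a ball in a convex set is essentially submultiplicative in the radius. Third, the zeroth moment is matched with \eqref{basmajian} in \cite{BT} by combining a Crofton formula with a measure preserving involution of the space of geodesics. We label a geodesic by the projection of its forward endpoint rather than by the point where it enters $X$. Both sides of \eqref{basmajian} then come from one integral, which is evaluated by scaling.

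The Main Theorem is proved in Sections \ref{fiber}--\ref{zero}. Apart from elementary hyperbolic geometry, the only input is the standard formula \eqref{hopf} for the volume on the unit tangent bundle. The last two sections treat surfaces, where a one-page calculation replaces the long one in \cite{BT}.

\section{The Liouville measure and its moments}

We write an oriented geodesic of $\Hyp^n$ as the pair $(x,y)$ of its backward and forward endpoints in $\Sph^{n-1}_\infty$. In the upper half-space model, the {\em Liouville measure} is the isometry invariant measure
$$d\mu=\frac{2^{n-1}\,dx\,dy}{|x-y|^{2n-2}},\qquad x,y\in\Real^{n-1}.$$
If $t$ is arclength along the geodesic, the Riemannian volume $\Omega$ on $T_1(\Hyp^n)$ is
\begin{equation}\label{hopf}
d\Omega=d\mu\,dt.
\end{equation}
The two sides are proportional because the isometry group preserves both and is transitive on $T_1(\Hyp^n)$. For the constant see \cite[Theorem 8.1.1]{Nic89}, as corrected in \cite[\S1]{VY}. The paper \cite{BT} has $2$ in place of $2^{n-1}$ in both $\mu$ and $\Omega$. This common rescaling does not affect the theorem below, and is trivial when $n=2$.

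Write $X=\tilde X/\Gamma$ with $\tilde X\subset\Hyp^n$ the universal cover. Let $G(\tilde X)$ be the set of oriented geodesics that meet $\tilde X$, let $G(X)=G(\tilde X)/\Gamma$, and let $L(g)$ be the length of $g\cap\tilde X$. We shall see in Section \ref{fiber} that $\Gamma$ acts freely and properly discontinuously on a subset of $G(\tilde X)$ of full measure, so $\mu$ descends to $G(X)$. The {\em moments} are
$$M_k(X)=\int_{G(X)}L^k\,d\mu,\qquad k=0,1,2,\ldots$$
For $v\in T_1(X)$, let $\tau(v)\in[0,\infty]$ be the time for which the geodesic ray tangent to $v$ stays in $X$. The {\em average hitting time} $A(X)$ is the mean of $\tau$ over $T_1(X)$.

\begin{theorem}[Main Theorem, Bridgeman--Tan \cite{BT}]
There are smooth functions $F_{n,k}:\Real_+\to\Real_+$ and constants $C_n>0$ such that every compact hyperbolic $n$-manifold $X$ with non-empty totally geodesic boundary has the following properties.
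\begin{enumerate}
\item Each moment is finite, and $M_k(X)=\sum_{l\in L_X}F_{n,k}(l)$.
\item $M_0(X)=C_n\Vol(\partial X)$ and $F_{n,0}(l)=2C_nV_{n-1}(\log\coth\frac l2)$. Thus the case $k=0$ is \eqref{basmajian}.
\item $M_1(X)=\Vol(T_1(X))$ and $F_{n,1}=H_n$. Thus the case $k=1$ is \eqref{bk}.
\item $M_2(X)=2\Vol(T_1(X))A(X)$. Thus
$$A(X)=\frac1{2\Vol(T_1(X))}\sum_{l\in L_X}F_{n,2}(l).$$
\end{enumerate}
\end{theorem}

In dimension two the last formula can be made explicit, and compactness can be weakened to finite area. For such a surface $S$, a {\em boundary cusp} is an ideal vertex of $\partial S$, and $C_S$ denotes their number. We take $\chi(S)$ to be half the Euler characteristic of the double, so that $S$ has area $2\pi|\chi(S)|$. As usual, $\Li_k(a)=\sum_{j\ge1}a^j/j^k$.

\begin{theorem}[Bridgeman--Tan \cite{BT}]\label{surface}
If $S$ is a hyperbolic surface of finite area with non-empty totally geodesic boundary, then
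$$A(S)=\frac1{8\pi^2|\chi(S)|}\left(\sum_{l\in L_S}F\left(\frac1{\cosh^2(l/2)}\right)+6\zeta(3)C_S\right),$$
where
\begin{align*}
F(a)={}&-12\zeta(3)-\frac{4\pi^2}3\log(1-a)+6\log^2(1-a)\log a-4\log(1-a)\log^2a\\
&-8\log\left(\frac{a^2}{1-a}\right)\Li_2(a)+24\Li_3(a)+12\Li_3(1-a).
\end{align*}
\end{theorem}

\section{Fibering over the space of geodesics}\label{fiber}

In this section $X$ need only have finite volume. The set $\tilde X$ is closed and convex. Its complement is a countable union of disjoint open half-spaces, one behind each boundary plane $P$. Let $D_P\subset\Sph^{n-1}_\infty$ be the open disk at infinity of that half-space, and let $D_P'$ be the open disk on the other side of $P$. Put
$$\Lambda=\Sph^{n-1}_\infty\setminus\bigcup_PD_P,\qquad G_0=\bigsqcup_PD_P\times D_P'.$$
A ray that starts in $\tilde X$ passes behind $P$ exactly when it ends in $D_P$. Hence it stays in $\tilde X$ forever exactly when it ends in $\Lambda$.

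The set $G_0$ consists of the geodesics that enter $\tilde X$ through a boundary plane. The entry point gives a continuous equivariant map $G_0\to\partial\tilde X$. So $\Gamma$ acts freely and properly discontinuously on $G_0$, and $\mu$ descends to $G_0/\Gamma$.

\begin{lemma}\label{santalo}
The set $\Lambda$ has measure zero, $G_0$ has full measure in $G(\tilde X)$, and
\begin{equation}\label{moments}
M_k(X)=k\int_{T_1(X)}\tau^{k-1}\,d\Omega\qquad(k\ge1).
\end{equation}
\end{lemma}

\begin{proof}
For $g\in G_0/\Gamma$ and $0<t<L(g)$, take the tangent vector to $g$ at time $t$ after it enters $X$. This map into $T_1(X)$ is injective, since flowing backward to the boundary recovers $(g,t)$. By \eqref{hopf} it preserves measure. Therefore
$$\int_{G_0/\Gamma}L\,d\mu\le\Vol(T_1(X))<\infty,$$
and $L$ is finite almost everywhere on $G_0$. Fix a boundary plane $P$. On the product $D_P\times(\Lambda\cap D_P')$ we have $L=\infty$, so this product is null. As $D_P$ has positive measure and $\Lambda\subset\overline{D_P'}$, the set $\Lambda$ is null.

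A geodesic in $G(\tilde X)\setminus G_0$ has its backward endpoint in $\Lambda$, so these geodesics form a null set. By \eqref{hopf}, the map above therefore covers almost all of $T_1(X)$. It sends $(g,t)$ to a vector with $\tau=L(g)-t$, which gives
$$k\int_{T_1(X)}\tau^{k-1}\,d\Omega=\int_{G(X)}\int_0^{L}k(L-t)^{k-1}\,dt\,d\mu=M_k(X).\qedhere$$
\end{proof}

Formula \eqref{moments} is a case of Santal\'o's formula \cite{San}. The proof that $\Lambda$ is null is a form of Poincar\'e recurrence, combined with Hopf's principle \cite{Hopf} that the future of a geodesic is governed by its forward endpoint.

Taking $k=1$ and $k=2$ gives $M_1(X)=\Vol(T_1(X))$ and $M_2(X)=2\Vol(T_1(X))A(X)$. These are the first assertions of parts 3) and 4) of the Main Theorem.

\section{The higher moments are finite}

We now use convexity to turn the fact that almost every ray escapes into an exponential rate of escape. The submultiplicativity argument is the one familiar from the study of volume growth (compare \cite{Man}).

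\begin{lemma}\label{decay}
If $X$ is compact, there are $C,\epsilon>0$ such that $\Omega\{\tau\ge t\}\le Ce^{-\epsilon t}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
For $p\in\tilde X$, let $\sigma_p(t)$ be the spherical measure of the set of unit vectors at $p$ with $\tau\ge t$. Since $\tilde X$ is convex, polar coordinates give
\begin{equation}\label{polar}
W_p(t):=\Vol(\tilde X\cap B(p,t))=\int_0^t\sigma_p(r)\sinh^{n-1}r\,dr.
\end{equation}
As $\Lambda$ is null, $\sigma_p(r)$ decreases to $0$, and so $W_p(t)=o(e^{(n-1)t})$. Set $W(t)=\sup_pW_p(t)$ and $c=\inf_pW_p(1)$. Compactness of $X$ gives $c>0$, and also $W(t)\le W_p(t+\operatorname{diam}X)$ for any fixed $p$. Hence $W(t)=o(e^{(n-1)t})$ as well.

Fix $p\in\tilde X$ and $s,t>0$, and consider the pairs $(w,z)\in\tilde X\times\tilde X$ with $d(p,w)<s+1$ and $d(w,z)<t+1$. Integrating first over $z$, we see that they have volume at most $W(s+1)W(t+1)$. On the other hand, if $z\in\tilde X\cap B(p,s+t)$, the segment $[p,z]\subset\tilde X$ contains a point $m$ within $s$ of $p$ and within $t$ of $z$. Every $w\in\tilde X\cap B(m,1)$ then gives such a pair, so the volume is at least $cW_p(s+t)$. Thus
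$$cW(s+t)\le W(s+1)W(t+1).$$

In other words, the increasing function $f(t)=W(t+2)/c\ge1$ satisfies $f(s+t)\le f(s)f(t)$. Since $f(t)=o(e^{(n-1)t})$, there are $T,\epsilon>0$ with $f(T)=e^{(n-1-\epsilon)T}$. Then $f(t)\le f(T)^{1+t/T}$ for all $t>0$, and \eqref{polar} yields
$$\sigma_p(t)\int_0^t\sinh^{n-1}r\,dr\le W(t)\le cf(T)\,e^{(n-1-\epsilon)t}.$$
So for $t\ge1$, $\sigma_p(t)$ is at most a constant times $e^{-\epsilon t}$, uniformly in $p$. Integrating over $X$ proves the lemma.
\end{proof}

By \eqref{moments}, $M_k(X)$ is finite for every $k\ge1$. The case $k=0$ is settled in Section \ref{zero}.

\section{Decomposition by orthogeodesics}\label{decomp}

We follow \cite{BK10,BT}. Since $\Lambda$ is null, $G(\tilde X)$ is, up to a null set, the disjoint union of the products $D_P\times D_Q$ over ordered pairs of distinct boundary planes. On such a product, $L$ is the length of the segment between $P$ and $Q$.

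When $X$ is compact, its boundary has a collar, so $P$ and $Q$ are a positive distance apart. Their common perpendicular is a lift of an orthogeodesic, and every lift of an orthogeodesic arises in this way. An element of $\Gamma$ that preserves $\{P,Q\}$ fixes the midpoint of the perpendicular and is therefore trivial. So each orthogeodesic accounts for exactly two orbits of ordered pairs, and these orbits are free. Reversing orientation preserves $L$ and $\mu$, and pairs of planes at a given distance are all congruent. Hence
\begin{equation}\label{sum}
M_k(X)=\sum_{l\in L_X}F_{n,k}(l),\qquad F_{n,k}(l):=2\int_{D_P\times D_Q}L^k\,d\mu\quad\text{where }d(P,Q)=l.
\end{equation}
By \eqref{hopf}, $F_{n,1}(l)$ is the volume of the set of unit vectors tangent to segments between $P$ and $Q$. This is the definition of $H_n(l)$.

\medskip
\noindent{\bf The functions $F_{n,k}$ are smooth:} We use a formula for $L$, versions of which appear in \cite{BD07,BK10}. In the upper half-space, a plane $P$ is the zero set of a function $f_P(z)=c_0+\langle b,z\rangle+c_1|z|^2$ with $b$ horizontal. Let $z_s$ be the point of the geodesic $(x,y)$ above $(1-s)x+sy$. Its height is $\sqrt{s(1-s)}\,|x-y|$, so $|z_s|^2=(1-s)|x|^2+s|y|^2$, and therefore $f_P(z_s)=(1-s)f_P(x)+sf_P(y)$. As $\frac12\log\frac s{1-s}$ is an arclength parameter, the geodesic crosses $P$ at time $\frac12\log|f_P(x)/f_P(y)|$. Thus on $D_P\times D_Q$,
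\begin{equation}\label{length}
L(x,y)=\frac12\log\left|\frac{f_P(y)f_Q(x)}{f_P(x)f_Q(y)}\right|.
\end{equation}
Take $D_P=\{|x|<1\}$ and $D_Q=\{|y|>e^l\}$, and substitute $y=e^lw/|w|^2$. This gives
$$F_{n,k}(l)=2^n\int_{|x|<1}\int_{|w|<1}\frac{(h_l(x)+h_l(w))^k\,dw\,dx}{(e^l-2\langle x,w\rangle+e^{-l}|x|^2|w|^2)^{n-1}},\qquad h_l(x)=\frac12\log\frac{e^l-e^{-l}|x|^2}{1-|x|^2}.$$
The bracket in the denominator is at least $4\sinh^2(l/2)$. So the integrand is a polynomial in $\log(1-|x|^2)$ and $\log(1-|w|^2)$ whose coefficients are smooth for $l>0$ and $|x|,|w|\le1$. Powers of these logarithms are integrable, and hence $F_{n,k}$ is finite and smooth. It is positive because $L\ge l$.

Apart from the finiteness of $M_0(X)$, this proves parts 1), 3) and 4) of the Main Theorem.

\section{The zeroth moment gives Basmajian's identity}\label{zero}

Let $\pi_P:D_P'\to P$ be the orthogonal projection, which is a bijection.

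\begin{lemma}\label{project}
There is a constant $C_n>0$ such that $\mu(D_P\times E)=C_n\Vol(\pi_P(E))$ for every Borel set $E\subset D_P'$.
\end{lemma}

\begin{proof}
Take $P=\{z_1=0\}$ and $D_P=\{x_1<0\}$. Then $\pi_P(y)=(0,y_2,\ldots,y_{n-1},y_1)$, so the volume on $P$ pulls back to $dy/y_1^{n-1}$. Translating and rescaling $x$, we find
$$\int_{x_1<0}\frac{2^{n-1}\,dx}{|x-y|^{2n-2}}=\frac{C_n}{y_1^{n-1}},\qquad\text{where }C_n=\int_{x_1>1}\frac{2^{n-1}\,dx}{|x|^{2n-2}}<\infty.$$
Now integrate over $y\in E$.
\end{proof}

We apply the lemma once to each side of \eqref{sum}. Define $\pi:G_0\to\partial\tilde X$ by $\pi(x,y)=\pi_P(y)$ for $x\in D_P$. This map is equivariant. So if $U$ is a Borel fundamental domain for $\Gamma$ on $\partial\tilde X$, then $\pi^{-1}(U)$ is one on $G_0$, and
$$M_0(X)=\mu(\pi^{-1}(U))=\sum_PC_n\Vol(U\cap P)=C_n\Vol(\partial X).$$
In particular $M_0(X)$ is finite.

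Next take $E=D_Q$. In the coordinates of the lemma, $D_Q$ is a Euclidean ball of some radius $r$ centered at a point with $y_1=b>r$, and $\cosh l=b/r$. Its image in $P$ is a hyperbolic ball of radius $\frac12\log\frac{b+r}{b-r}=\log\coth\frac l2$. Hence
$$F_{n,0}(l)=2\mu(D_P\times D_Q)=2C_nV_{n-1}\left(\log\coth\frac l2\right).$$
This proves part 2) and completes the proof of the Main Theorem. \qed

\section{Surfaces of finite area}

Let $S$ be as in Theorem \ref{surface}. Section \ref{fiber} applies to $S$ and gives $M_2(S)=8\pi^2|\chi(S)|A(S)$. The only change in Section \ref{decomp} is that two boundary lines may share an ideal endpoint. The orbits of such unordered pairs are the boundary cusps. If an element of $\Gamma$ preserves such a pair, its square fixes three ideal points. It then has finite order, and is trivial because $\Gamma$ acts freely on the convex set $\tilde S$. So each boundary cusp, like each orthogeodesic, contributes to $M_2(S)$ the term
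$$2\int_{D_P\times D_Q}L^2\,d\mu=\int_{D_P\times D_Q}(2L)^2\,d\nu,\qquad d\nu=\frac{dx\,dy}{(y-x)^2}.$$

\medskip
\noindent{\bf The cusp term:} This was computed in \cite{BD07}, and we include it for completeness. Take $D_P=(-\infty,0)$ and $D_Q=(1,\infty)$, and put $e^s=(x-1)/x$ and $e^t=y/(y-1)$. Then $s,t>0$, formula \eqref{length} reads $2L=s+t$, and $d\nu=e^{s+t}(e^{s+t}-1)^{-2}\,ds\,dt$. The term equals
$$\int_0^\infty\frac{r^3e^r}{(e^r-1)^2}\,dr=\sum_{j\ge1}j\int_0^\infty r^3e^{-jr}\,dr=6\zeta(3).$$

It remains to show that $F_{2,2}(l)=F(a)$ when $a=1/\cosh^2(l/2)$.

\section{A fairly gentle calculation}

Take $D_P=(0,a)$ and $D_Q=(1,\infty)$, so that $\cosh l=2/a-1$ as required. By \eqref{length},
$$2L=\log\frac{y(y-a)(1-x)}{x(a-x)(y-1)}.$$
We use two M\"obius symmetries of this configuration. Both occur as substitutions in \cite{BT}. Applied before the square is expanded, they leave only one integral. Let
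$$\rho(x)=-\frac{\log x}{1-x}-\frac{\log(1-x)}x,\qquad u(x)=\log\frac{a(1-x)}{x(a-x)}.$$

\begin{lemma}
$F_{2,2}(l)=\Phi(a)$, where $\displaystyle\Phi(a)=4\int_0^au(x)\rho(x)\,dx$.
\end{lemma}

\begin{proof}
Put $\iota x=\frac{a-x}{1-x}$ and $\lambda(x,y)=\log\frac{y(1-x)}{x(y-1)}$. The functions $u$ and $\lambda$ are positive, and direct substitution shows that
$$2L=u(x)+u(a/y)=\lambda(x,y)+\lambda(\iota x,\iota y),\qquad u(\iota x)=u(x).$$
The involutions $(x,y)\mapsto(a/y,a/x)$ and $(x,y)\mapsto(\iota x,\iota y)$ preserve $D_P\times D_Q$ and $\nu$. The first exchanges the two terms of the first expression for $2L$. The second exchanges those of the second expression and fixes $u(x)$. Hence
$$\int(2L)^2\,d\nu=2\int u(x)\,2L\,d\nu=4\int u(x)\lambda(x,y)\,d\nu.$$
Integrate by parts in $y$, using $\frac{y-1}{(1-x)(y-x)}$ as a primitive of $(y-x)^{-2}$. This gives
$$\int_1^\infty\frac{\lambda(x,y)}{(y-x)^2}\,dy=\frac1{1-x}\log\frac{1-x}x+\frac1{1-x}\int_1^\infty\frac{dy}{y(y-x)}=\rho(x).\qedhere$$
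\end{proof}

\begin{lemma}
$\Phi(a)=F(a)$ for $0<a<1$.
\end{lemma}

\begin{proof}
Both sides tend to $0$ as $a\to0$; for $\Phi$, substitute $x=as$ to see that $\Phi(a)=O(a\log^2a)$. So it is enough to compare derivatives. Write $\alpha=\log a$ and $\beta=\log(1-a)$. We use the identities of Landen and Euler (see \cite[Chapter 1]{Lew}),
$$-\Li_2\left(\frac{-a}{1-a}\right)=\Li_2(a)+\frac{\beta^2}2,\qquad\Li_2(1-a)=\zeta(2)-\alpha\beta-\Li_2(a).$$

Let $R$ be a primitive of $\rho$. Since $u(x)=\log\frac{1-x}x-\log(1-\frac xa)$, we have
$$\frac{\Phi(a)}4=\int_0^a\log\left(\frac{1-x}x\right)\rho(x)\,dx+J(a),$$
where, after putting $x=as$ and integrating by parts,
$$J(a)=-\int_0^a\log\left(1-\frac xa\right)\rho(x)\,dx=\int_0^1\frac{R(a)-R(as)}{1-s}\,ds.$$
The function $x\rho(x)$ is smooth on $(0,1)$ and bounded near $0$, so we may differentiate under the last integral:
\begin{align*}
aJ'(a)&=\int_0^1\frac{a\rho(a)-as\rho(as)}{1-s}\,ds\\
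&=\int_0^1\left[\frac1{1-s}\log\frac{1-as}{1-a}-\frac{a\alpha}{(1-a)(1-as)}+\frac{a\log s}{1-a}\left(\frac1{1-s}-\frac1{1-as}\right)\right]ds\\
&=-\Li_2\left(\frac{-a}{1-a}\right)+\frac{\alpha\beta}{1-a}+\frac{\Li_2(a)-a\zeta(2)}{1-a}.
\end{align*}
Now $\Phi'(a)=4(\beta-\alpha)\rho(a)+4J'(a)$, and Landen's identity gives
$$\Phi'(a)=\frac{8\Li_2(a)+8\alpha\beta-2\beta^2}a+\frac{4\Li_2(a)+4\alpha^2-4\zeta(2)}{1-a}.$$
On the other hand, from $\Li_2'(a)=-\beta/a$ and $\Li_3'(a)=\Li_2(a)/a$ we get
$$F'(a)=\frac{8\Li_2(a)+8\alpha\beta-2\beta^2}a+\frac{8\zeta(2)-12\alpha\beta+4\alpha^2-8\Li_2(a)-12\Li_2(1-a)}{1-a}.$$
The two expressions agree by Euler's identity.
\end{proof}

This completes the proof of Theorem \ref{surface}.

\end{document}
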